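\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ir}{\mathrm{ir}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title[Nearly integrable $\SO(3)$-manifolds]{On the algebraicity and the
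topology of nearly integrable $\SO(3)$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C10; Secondary 53C28, 58A30}

\begin{abstract}
Germs of nearly integrable $\SO(3)_\ir$ structures on $5$-manifolds are
classified by an algebraic variety of cubic forms in eight variables. We attach
to each germ a twistor space with a rank two distribution. For structures that
are nowhere compatible with a transversely holomorphic flow, we use it to prove
that the invariants fill out an algebraic manifold of bounded degree. It follows
that only finitely many closed simply connected $5$-manifolds carry such a
structure.
\end{abstract}
\maketitle

\section{Introduction}\noindent
An $\SO(3)_\ir$ structure on a Riemannian $5$-manifold is a reduction of the
frame bundle to the irreducible subgroup $\SO(3)\subset\SO(5)$. It is called
nearly integrable if it is preserved by a connection with skew-symmetric
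torsion. This geometry was proposed by Th.~Friedrich \cite{Fr}. Its foundations
are due to M.~Bobie\'nski and P.~Nurowski \cite{BN}. Homogeneous examples were
studied in \cite{BN}, by S.\,G.~Chiossi and A.~Fino \cite{CF}, and by
I.~Agricola, J.~Becker-Bender and Th.~Friedrich \cite{ABF}. The last paper and
that of P.~Konstantis \cite{Ko} also treat the existence of topological
$\SO(3)_\ir$ structures. These are abundant; for instance, they exist on all
connected sums $(2l+1)\#(S^2\times S^3)$. Two basic questions are left open by
this work. How many nearly integrable structures are there, and does the
differential equation restrict the topology?

The first part of this paper is local. We show that the torsion, the curvature
and all their derivatives are universal polynomials in $120$ functions, the
coefficients of a cubic form on $\R^8$. The cubic forms that occur make up an
algebraic variety $\cM$, which classifies the germs
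(Theorem~\ref{thm:moduli}). A connected manifold sweeps out part of one leaf of
an algebraic foliation of $\cM$. We then construct a complex $5$-dimensional
twistor space. It carries a rank two distribution with an area form, and this
distribution has growth $(2,3,5)$ away from a divisor defined by the torsion.

The second part is global. One theme of \cite{ABF} is the difference between
$\SO(3)_\ir$ geometry and contact geometry. We call a structure \emph{general}
if, even locally, none of its compatible almost contact structures defines a
transversely holomorphic flow. The leaves of an algebraic foliation are usually
transcendental. We prove that the leaves of general structures are algebraic, of
uniformly bounded degree (Theorem~\ref{thm:alg}). Our main result follows:
\emph{up to diffeomorphism, only finitely many closed simply connected
$5$-manifolds admit a general nearly integrable $\SO(3)_\ir$ structure}
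(Theorem~\ref{thm:finite}). No symmetry is assumed, and no bound on the
curvature, the diameter or the volume. In the last section we construct general
structures on $\SU(3)/\SO(3)$.

Generality is an open condition and can be verified at a single point. It fails
for the spaces $V^\ir_{2,4}$ and $W^\ir$ of \cite{ABF}. The finiteness theorem
also holds for torsion of pure type $\so(3)_\ir$, but we have not been able to
prove it for the remaining structures. Nor do we determine the components
of $\cM$.

Several of the tools are borrowed. Classifying spaces such as $\cM$ go back to
Cartan, see \cite{Br}, \cite{FS}. Twistor spaces for $\mathrm{GL}(2)$ structures
coming from differential equations appear in \cite{GN}, and rank two
distributions arising from rational curves in \cite{HL}. Abnormal extremals were
used to study $(2,3,5)$ distributions by I.~Zelenko \cite{Ze}. Continuing local
isomorphisms along rational curves is an idea of J.-M.~Hwang and N.~Mok
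\cite{HM}, and the composition of algebraic flows in Section~\ref{sec:alg}
follows the use of Segre sets in \cite{BER}.

\section{General remarks on nearly integrable structures}\noindent
We regard $\h=\so(3)$ and $V=S^2_0(\R^3)$ as spaces of $3\times3$ matrices, with
$\langle u,v\rangle=\frac12\tr(uv)$ on $V$. The representation $\varrho$ of $\h$
on $V$ is the commutator. We use the basis $e_1,\dots,e_5$ of \cite{ABF}. Thus
$e_1$ is a multiple of $\mathrm{diag}(1,1,-2)$, the matrices $e_4,e_5$ commute
with $e_1$, and the unit generator $s_3\in\h$ of the rotations fixing $e_1$ acts
by $\varrho(s_3)=E_{23}+2E_{45}$.

Manifolds are connected. An $\SO(3)_\ir$ structure on $M$ is a principal
$\SO(3)$-bundle $P$ of frames $p:V\to T_mM$, and tensors are viewed as functions
on $P$. We need the following facts from \cite{BN}. The structure is nearly
integrable if and only if the cubic form $\tr(v^3)$ is a Killing tensor. In this
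case the \emph{characteristic connection} $\nabla$ on $P$, whose torsion $T$ is a
$3$-form, is unique. The module $\Lambda^2V=\varrho(\h)\oplus\mathfrak n$ has
irreducible summands of dimensions $3$ and $7$. Finally, every algebraic
curvature tensor with values in $\h$ is a multiple of $R_0(u,v)=[u,v]$.

Let $X_v$, $v\in V$, be the standard horizontal vector fields on $P$. We identify
$A\in\h$ with its fundamental vector field. If $R$ is the curvature of $\nabla$,
the structure equations read
\begin{equation}\label{eq:str}
[A,X_v]\ =\ X_{[A,v]},\qquad [X_u,X_v]\ =\ -X_{T(u,v)}-R(u,v).
\end{equation}
A reduction of $P$ to the subgroup $\SO(2)_\ir$ generated by $s_3$ defines the
almost contact metric structure $(e_1,\varphi_-)$ with
$\varphi_-=-E_{23}-E_{45}$, as in \cite{ABF}. Let $H^{1,0}$ be the
$i$-eigenbundle of $\varphi_-$.

\begin{dfn}
A nearly integrable structure is \emph{special} if, over some non-empty open set,
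it has a reduction to $\SO(2)_\ir$ for which $\C e_1\oplus H^{1,0}$ is
involutive. Otherwise it is \emph{general}.
\end{dfn}

Involutivity says that $(e_1,\varphi_-)$ is a transversely holomorphic flow. It
holds if the almost contact structure is normal.

\begin{lem}\label{lem:killing}
If $u\in V$ commutes with $v,w\in V$, then $(\nabla_uT)(u,v,w)=0$.
\end{lem}
\begin{proof}
Take the inner product of the first Bianchi identity
\[
\mathfrak S\,R(u,v)w\ =\ \mathfrak S\,\big(T(T(u,v),w)+(\nabla_uT)(v,w)\big)
\]
with $u$. The left side gives zero, since
$\langle[A,x],u\rangle=\frac12\tr(A[x,u])=0$ for $A\in\h$ and $x=u,v,w$. The
quadratic terms give
$\langle T(u,v),T(w,u)\rangle+\langle T(w,u),T(v,u)\rangle=0$.
\end{proof}

We encode the torsion in the cubic form
\[
\phi(y)\ :=\ \big\langle *T,\ \varrho(y)^3+4|y|^2\varrho(y)\big\rangle,
\qquad y\in\h .
\]
For $y=s_3$, the second argument is $3E_{23}$. It has non-zero components in both
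summands of $\Lambda^2V$, so $T\mapsto\phi$ is an isomorphism
$\Lambda^3V\to S^3\h^*$. Moreover, $\phi(s_3)$ is a multiple of $T(e_1,e_4,e_5)$,
and the trace-free part $(s_3^2)_0$ is a multiple of $e_1$. Hence
Lemma~\ref{lem:killing} yields
\begin{equation}\label{eq:killing}
(\nabla_{(y^2)_0}\phi)(y)\ =\ 0\qquad\text{for all }y\in\h .
\end{equation}
On polynomials $f(x,y)$ with $x\in V$ and $y\in\h$, let $\partial$ be the
derivative in $x$ in the direction $(y^2)_0$. Let $K_k$ consist of the
polynomials of degree $k$ in $x$ and degree $3$ in $y$ that are annihilated by
$\partial$. Put $S:=S^3(\h\oplus V)^*$, a space of dimension $120$.

\begin{lem}\label{lem:symbol}
The map $c\mapsto c(y,[y,x])$ is a surjection $S\to\bigoplus_kK_k$ whose kernel is
spanned by $\kappa(y,z)=\tr(zy^2)$. In particular, $K_k=0$ for $k\geq4$.
\end{lem}
\begin{proof}
We complexify. A non-zero $y$ is semisimple or nilpotent. In both cases
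$\varrho(y)$ has the one-dimensional kernel $\C(y^2)_0$, and its image is the
orthogonal complement of this line. So, over $\{y\neq0\}$, the map
$(x,y)\mapsto(y,[y,x])$ is an affine line bundle over the hypersurface
$\{\kappa=0\}$, with fibres the orbits of $\partial$. Any $f\in K_k$ therefore
descends to a regular function on $\{\kappa=0,\ y\neq0\}$. The set $\{y=0\}$ has
codimension two in the hypersurface and contains its singular locus. Thus the
hypersurface is normal, and the function extends to a polynomial. Rescaling $y$
shows that this polynomial can be chosen homogeneous of degree three.
\end{proof}

We identify $S$ equivariantly with $K_0\oplus\dots\oplus K_3\oplus\R$ and fix
equivariant projections onto the spaces $K_k$. Define $c:P\to S$ as follows. Its
$K_k$-component is the projection of $(\nabla^k_{x,\dots,x}\phi)(y)$, and its last
component is the scalar curvature of $\nabla$.

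\begin{thm}[Local classification]\label{thm:moduli}
There are an $\SO(3)$-invariant real algebraic set $\cM\subset S$ and polynomial
vector fields $\xi_v$, $v\in V$, tangent to $\cM$, with the following properties:
\begin{enumerate}
\item For every nearly integrable structure, $T$, $R$ and all their covariant
derivatives are universal polynomials in $c$, and $dc(X_v)=\xi_v(c)$.
\item The value $c(p)$ defines a bijection from the isomorphism classes of germs
of nearly integrable structures with a marked frame $p$ onto $\cM$.
\end{enumerate}
In particular, nearly integrable structures are real analytic.
\end{thm}
\begin{proof}
Give $\nabla^kT$ the weight $k+1$ and $\nabla^kR$ the weight $k+2$. We argue by
induction on the weight, and call a polynomial in tensors of smaller weight
\emph{known}. By the Ricci identities, $\nabla^k\phi$ differs from its
symmetrization $f_k$ by known terms. Differentiating \eqref{eq:killing} shows that
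$\partial f_k$ is known. So $f_k$ is determined by known terms and its projection
to $K_k$.

The first Bianchi identity determines $R$ up to a multiple of $R_0$. Hence $R$ is
the sum of $\sigma R_0$, a linear function of $\nabla T$ and a quadratic function
of $T$, where $\sigma$ is a constant multiple of the scalar curvature. The second
Bianchi identity now expresses $d\sigma\wedge R_0$ by $\nabla^2T$ and known terms.
This determines $d\sigma$, because the $2$-forms in $\varrho(\h)$ have rank four.
So $\nabla^kR$, $k\geq1$, is expressed by $\nabla^{k+1}T$ and known terms. This
proves (1), with equivariant and weighted homogeneous polynomials.

Consider the following polynomial conditions on $S$:
\begin{itemize}
\item the Jacobi identities for \eqref{eq:str}, where $X_v$ acts on $T$ and $R$
through $\xi_v$;
\item the relations $[\xi_u,\xi_v]=-\xi_{T(u,v)}-R(u,v)$, where $\h$ acts by linear
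vector fields;
\item the condition that the definition of $c$, with $\xi_v$ in place of
$\nabla_v$, returns $c$.
\end{itemize}
Let $\cM$ be the zero set of the smallest ideal that contains them and is stable
under $\h$ and all $\xi_v$. It contains every set $c(P)$. By Nagano's theorem
\cite{Na}, $\cM$ is partitioned into connected immersed analytic manifolds whose
tangent spaces are spanned by $\h$ and the $\xi_v$. We call them \emph{leaves}. On
a leaf, the first two conditions are the hypotheses of Cartan's third theorem
\cite[Thm.~2]{Br}. It provides, for each point of the leaf, a germ of an analytic
$8$-manifold with a frame satisfying \eqref{eq:str} and a map $c$ that relates
this frame to $\h,\xi_v$ and takes the given value. This germ is unique, also
among smooth ones. Its local quotient by $\h$ carries a nearly integrable
structure. By the third condition, the cubic form of that structure is $c$.
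\end{proof}

The same equations define $\cM_\C\subset S\otimes\C$. Each $c\in\cM_\C$ gives a
holomorphic germ $M_c$ with an $\SO(3,\C)$-bundle $P_c$ and a marked frame. For
real $c$, this is the complexification of the real germ. Use exponential
coordinates for the frame \eqref{eq:str} on $P_c$. The dual coframe then solves a
linear ordinary differential equation along each ray, whose coefficients are the
values of $T$ and $R$ along the corresponding trajectory in $\cM_\C$. Consequently,
$P_c$ depends holomorphically on $c$, and the Taylor coefficients of its frame are
polynomials in $c$.

\section{The twistor space and its geometric properties}\noindent
We now work on $M=M_c$, taken to be a small ball, and on $P=P_c$. Choose bases
$A_+,A_0,A_-$ of $\h\otimes\C$ and $v_2,\dots,v_{-2}$ of $V\otimes\C$ such that
\[
[A_0,A_\pm]=\pm A_\pm,\quad [A_0,v_j]=jv_j,\quad [A_-,v_j]=v_{j-1},\quad
\langle v_j,v_{-j}\rangle=(-1)^j .
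\]
We may arrange that $v_2,v_1,v_0$ span $\C e_1\oplus H^{1,0}$. Write
$X_j:=X_{v_j}$ and
\[
t\ :=\ T(v_2,v_1,v_0),\qquad t'\ :=\ A_-t\ =\ T(v_2,v_1,v_{-1}).
\]
Let $B$ be the Borel subgroup generated by $A_0,A_+$, and let
$F:=P/B\cong M\times\CP^1$. On each fibre of $F$, the function $t$ is a binary
sextic. It represents the $\mathfrak n$-component of $*T$. Since
$T(v_i,v_j)=\sum_k(-1)^kT(v_i,v_j,v_k)v_{-k}$, equation \eqref{eq:str} gives
\begin{equation}\label{eq:br}
[X_2,X_1]\equiv-tX_0+t'X_1 \bmod (X_2,\h),\qquad
[X_1,X_0]\equiv-tX_{-2}\bmod(X_2,X_1,\h).
\end{equation}
We introduce
\[
Y\ :=\ X_2+tA_-,\qquad \cC\ :=\ \langle Y,A_0,A_+\rangle,\qquad
\cD\ :=\ \cC\oplus\langle A_-,X_1\rangle .
\]

\begin{prop}[Twistor space]\label{prop:twistor}
The distribution $\cC$ is integrable. Its leaf space $Z$ is a germ of a complex
$5$-manifold along a rational curve $C$, the image of the central fibre of $F$.
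Furthermore:
\begin{enumerate}
\item $\cD$ descends to a rank two distribution $D$ on $Z$, and
$\omega(A_-,X_1)=1$ defines an area form $\omega$ on $D$.
\item $D^2:=[D,D]$ has rank three, and $D$ has growth $(2,3,5)$ exactly where
$t\neq0$.
\item The direction of $A_-$ identifies $F$ with an open subset of $\mathbb P(D)$.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly $[\cC,\cC]\subset\cD$. Modulo $\cC$ we have $X_2\equiv-tA_-$, and
\eqref{eq:br} gives
\begin{align*}
[Y,A_-]&\equiv-X_1-t'A_-, & [A_0,A_-]&\equiv-A_-, & [A_+,A_-]&\equiv0,\\
[Y,X_1]&\equiv t'X_1+aA_-, & [A_0,X_1]&\equiv X_1, & [A_+,X_1]&\equiv bA_-
\end{align*}
for some functions $a,b$. On the other hand, $[A_-,X_1]=X_0\notin\cD$. So $\cC$ is
the Cauchy characteristic distribution of $\cD$. Hence it is integrable and $\cD$
descends. The three generators of $\cC$ act on the frame $A_-,X_1$ of $\cD/\cC$
with trace zero, so $\omega$ descends as well.

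On $F$, the distribution $\cC$ becomes a line field transverse to the fibres.
Choose a smooth submanifold that contains the central fibre and is complementary
to this line field. A neighbourhood of the fibre retracts onto it along the
leaves, and the foliation charts make it a complex manifold. This is $Z$. Claim
(2) follows from $[A_-,X_0]=X_{-1}$ and \eqref{eq:br}. The formula for $[Y,A_-]$
shows that $F\to\mathbb P(D)$ is a local biholomorphism. It is injective on the
compact central fibre, hence on $F$ after shrinking $M$.
\end{proof}

The construction applies verbatim to holomorphic families. Let $c_s$ be a
holomorphic curve in $\cM_\C$, defined for small $s$, and let $M_s,P_s,F_s,Z_s$ be
the associated spaces. A \emph{trivialization} is a holomorphic family of local
isomorphisms $f_s:(Z_0,D,\omega)\to(Z_s,D,\omega)$ with $f_0=\mathrm{id}$,
considered as a germ at $s=0$.

\begin{lem}\label{lem:reconstruct}
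A trivialization defined near the whole curve $C$ is induced by a holomorphic
family of isomorphisms $M_0\to M_s$ of $\SO(3)_\ir$ structures that starts at the
identity.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:twistor}(3), $f_s$ lifts to a map from a neighbourhood of
the central fibre of $F_0$ into $F_s$. A compact connected curve in $F_s$ projects
to a point of the ball $M_s$. So the lift sends fibres to fibres and covers a
local biholomorphism $\bar f_s:M_0\to M_s$.

The lift preserves the tautological distribution of $\mathbb P(D)$, which is
$\langle X_2,A_-\rangle$. Therefore $d\bar f_s$ preserves the rational normal
quartics formed by the lines $\C\,p(v_2)$. The linear stabilizer of such a quartic
is $\C^*\times\SO(3,\C)$. Hence there is a function $r$ such that
$p\mapsto r^{-1}d\bar f_s\circ p$ maps $P_0$ to $P_s$. This map covers $f_s$,
preserves $A_-$, and sends $X_1$ to $rX_1$ modulo $\h$. Since $f_s$ preserves
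$\omega$, we get $r=1$.
\end{proof}

The area form singles out a parametrization of the abnormal extremals of $D$
(compare \cite{Ze}). Let $N\subset T^*Z$ be the annihilator of $D^2$, a vector
bundle of rank two with projection $\pi$. Choose a local frame $U_1,U_2$ of $D$
with $\omega(U_1,U_2)=1$. Put $U_3=[U_1,U_2]$, and let $\hat U_i$ be the cotangent
lift of $U_i$. For $\lambda\in N$, set
\[
\Xi(\lambda)\ :=\ \lambda([U_2,U_3])\,\hat U_1-\lambda([U_1,U_3])\,\hat U_2 .
\]
Along $N$, this vector annihilates the functions $\lambda(U_1)$, $\lambda(U_2)$
and $\lambda(U_3)$, so it is tangent to $N$. Both $\hat U_i|_N$ and
$\lambda([U_i,U_3])$ are tensorial in $U_i$, and $U_3$ modulo $D$ depends only on
$\omega$. Thus $\Xi$ is a holomorphic vector field on all of $N$, canonically
attached to $(D,\omega)$. By \eqref{eq:br},
\begin{equation}\label{eq:Xi}
\pi_*\Xi(\lambda)\ =\ -t\,\lambda(X_{-2})\,A_--\lambda(X_{-1})\,X_1 .
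\end{equation}

We call a frame \emph{exceptional} if $t$ and all its iterated derivatives along
$X_2,X_1,A_0,A_+$ vanish there. This condition defines a $B$-invariant Zariski
closed subset of $\cM_\C$. Its $\SO(3,\C)$-saturation is closed, because
$\SO(3,\C)/B$ is complete. Let $\cG\subset\cM_\C$ be the Zariski open complement.
Thus $c\in\cG$ if and only if no frame over the centre of $M_c$ is exceptional.
This holds, for example, if $t$ and $X_1t$ have no common zero on the central
fibre.

\begin{lem}\label{lem:escape}
Let $c\in\cG$ and let $z\in C$ be a zero of $t$. Then some trajectory of $\Xi$
through a point of $N_z$ is not contained in $\{t=0\}$.
\end{lem}
\begin{proof}
Choose $\lambda\in N_z$ with $\lambda(X_{-1})\neq0$, and suppose that $t$ vanishes
along its trajectory. By \eqref{eq:Xi}, the trajectory projects to a smooth curve
germ tangent to $X_1$. The preimage of this curve in $P$ is a submanifold on which
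$t=0$. The fields $X_2=Y$, $X_1$, $A_0$ and $A_+$ are tangent to it. So it
consists of exceptional frames, a contradiction.
\end{proof}

\begin{lem}\label{lem:general}
A real nearly integrable structure is general if and only if $c(P)$ meets $\cG$.
\end{lem}
\begin{proof}
Since $\SO(3)/\SO(2)=\SO(3,\C)/B$, a local reduction to $\SO(2)_\ir$ is a section
of $F$ over the real points. Represent it by a frame field $p$, and let $\rho_j$
be the $A_-$-component of the connection form evaluated on $pv_j$. Modulo
$\langle pv_2,pv_1,pv_0\rangle$, we have
\[
[pv_2,pv_1]\equiv0,\qquad [pv_2,pv_0]\equiv(\rho_2-t)\,pv_{-1},\qquad
[pv_1,pv_0]\equiv\rho_1\,pv_{-1}-t\,pv_{-2}.
\]
So the flow is transversely holomorphic if and only if $t=\rho_1=\rho_2=0$. In
other words, the section lies in $\{t=0\}$, and $X_1,X_2$ are tangent to it. Its
frames are then exceptional. If this happens over an open set, then $c(P)$ misses
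$\cG$ by analyticity.

Conversely, suppose that $c(P)$ misses $\cG$. The same then holds for the
complexification. Assume first that $t\not\equiv0$. Near a real point where the
sextic has the maximal number of distinct roots, $\{t=0\}$ is a disjoint union of
graphs of holomorphic sections of $F$. Over each point, one of these sections is
exceptional. Hence one graph consists entirely of exceptional frames. The
trajectories of $X_1$ and $X_2$ through its points remain in $\{t=0\}$, so both
fields are tangent to this graph.

If $t\equiv0$, then $X_1$ defines a line field on $Z$ by \eqref{eq:Xi}, and it is
not tangent to $C$. Take a germ of a hypersurface that is ruled by this line field
and transverse to $C$. Its preimage in $F$ is the graph of a section to which
$X_1$ and $X_2=Y$ are tangent. In both cases the structure is special.
\end{proof}

\section{Algebraicity of the leaves}\label{sec:alg}\noindent
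We call a connected immersed complex submanifold of $S\otimes\C$ \emph{algebraic}
if its Zariski closure has the same dimension. Its \emph{degree} is the degree of
that closure.

\begin{thm}[Algebraicity]\label{thm:alg}
The leaves of $\cM_\C$ that meet $\cG$ are algebraic, and their degrees are
bounded by a universal constant.
\end{thm}

The idea is as follows. Being isomorphic near one point is an algebraic condition
on two twistor spaces. We show that, within a family, it forces them to be
isomorphic near all of $C$.

We begin with the open set $Z^\circ=\{t\neq0\}$. There $(D,\omega)$ has a
canonical parallelism, a simple relative of Cartan's \cite{Ca}. Indeed,
\eqref{eq:Xi} is a linear isomorphism $N\to D$ over $Z^\circ$. It turns $\Xi$ into
a spray $\zeta^iU_i-\Gamma^k_{ij}\zeta^i\zeta^j\partial/\partial\zeta^k$ on $D$.
In rank two, the symmetrization $D^*\otimes\mathfrak{sl}(D)\to S^2D^*\otimes D$ is
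bijective. So exactly one partial connection along $D$ preserves $\omega$ and has
this spray. Let $Q\to Z^\circ$ be the $\SL(2,\C)$-bundle of unimodular frames of
$D$, and let $W_1,W_2$ be the standard horizontal fields of the partial
connection. Then
\[
W_1,\quad W_2,\quad W_3=[W_1,W_2],\quad [W_1,W_3],\quad [W_2,W_3],
\]
together with three fundamental fields, form a parallelism of $Q$. Its local
isomorphisms are exactly the lifts of local isomorphisms of $(D,\omega)$. We
denote its exponential map at $q\in Q$ by $\exp_q$.

\begin{lem}\label{lem:continue}
If $c_0\in\cG$, then every germ of a trivialization at a point of $C$ extends to a
neighbourhood of $C$.
\end{lem}
\begin{proof}
We show that each $z\in C$ has a connected neighbourhood $U$ such that any germ of
a trivialization at any point of $U$ extends to $U$. The germs then form a
covering space of $C\cong\CP^1$, and the lemma follows.

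First let $z$ be any point of $Z_0^\circ$, and let $q\in Q$ lie over it. A germ of
a trivialization near $z$ lifts to a germ $f_s$ at some $q'$ near $q$. The formula
$f_s(\exp_{q'}a)=\exp_{f_s(q')}a$ extends it to a neighbourhood of $q$ that does
not depend on the germ.

Now let $z\in C$ be a zero of $t$, and choose $\lambda\in N_z$ as in
Lemma~\ref{lem:escape}. Take a flow box $\Delta\times\Omega\subset N$ for
$\Xi=\partial/\partial\tau$, centred at $\lambda$, where $\Delta$ is a disc and
$\Omega$ is a ball. There is $\tau_0\in\Delta$ such that $\pi(\tau_0,0)$ lies in
$Z_0^\circ$. Let $U'$ be a neighbourhood of this point as in the first step, and
shrink $\Omega$ until $\pi(\{\tau_0\}\times\Omega)$ is relatively compact in $U'$.

Consider a germ of a trivialization at a point close to $z$. Its cotangent lift
$\hat f_s$ is defined near some $(\tau,b)\in\Delta\times\Omega$ and commutes with
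the flows of $\Xi$. We use these flows to continue it along $\Delta\times\{b\}$.
Being the cotangent lift of a local isomorphism of $(D,\omega)$ is an analytic
condition, so it persists. We obtain a germ of a trivialization at
$\pi(\tau_0,b)$, and this germ extends to $U'$. Now $\hat f_s$ is defined near
$\{\tau_0\}\times\Omega$. The flows extend it to all of $\Delta\times\Omega$, and
the result agrees with the original germ at $(\tau,b)$. Finally, it descends to
the projection $U$ of a fixed neighbourhood of $\lambda$ on which $\pi$ has
connected fibres.
\end{proof}

Let $\xi_Y=\xi_{v_2}+tA_-$ be the vector field on $\cM_\C$ that corresponds
to $Y$.

\begin{prop}\label{prop:orbits}
Let $c_0\in\cG$ with $t(c_0)\neq0$. Then the orbit of $c_0$ under the vector
fields $\xi_Y,A_0,A_+$ is algebraic.
\end{prop}
\begin{proof}
Let $z_c\in Z_c$ be the image of the marked frame of $P_c$. As coordinates near
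$z_c$, we use the exponential coordinates of $P_c$ restricted to the span of
$A_-,X_1,X_0,X_{-1},X_{-2}$. The Taylor coefficients of $D$ and $\omega$ are then
polynomials in $c$. The frame $(A_-,X_1)$ identifies the fibre of $Q$ over $z_c$
with $\SL(2,\C)$. The parallelism of $Q$ is obtained by differentiating and by
solving linear systems that are non-singular for $t\neq0$. So the values of its
structure functions, and of all their iterated derivatives, at the point $q$ of
this fibre are regular functions $I_\nu(c,q)$ on $\{t\neq0\}\times\SL(2,\C)$.
Hence
\[
\Sigma\ :=\ \{(c,q)\ :\ I_\nu(c,q)=I_\nu(c_0,1)\text{ for all }\nu\}
\]
is an algebraic variety. By analyticity, $(c,q)\in\Sigma$ if and only if
$\exp_q\circ\exp_1^{-1}$ is a local isomorphism $Q_{c_0}\to Q_c$.

Let $\Phi$ be the germ, at the marked frame, of the fibre of
$P_{c_0}\to Z_{c_0}$. The germ of the orbit in question is $\Lambda=c(\Phi)$. For
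$p\in\Phi$, the pointed twistor space of $c(p)$ is canonically
$(Z_{c_0},z_{c_0})$. This gives a holomorphic map $\Phi\to\Sigma$ of the form
$p\mapsto(c(p),q(p))$. Let $\Sigma'$ be an irreducible component of $\Sigma$ that
contains its image.

Consider any holomorphic curve $(c_s,q_s)$ in $\Sigma'$ starting at $(c_0,1)$. The
maps $\exp_{q_s}\circ\exp_1^{-1}$ define a germ of a trivialization with
$f_s(z_{c_0})=z_{c_s}$. By Lemmas~\ref{lem:continue} and \ref{lem:reconstruct}, it
comes from isomorphisms of $\SO(3)_\ir$ structures. These preserve the
characteristic connection, and hence the function $c$. The preimage of the marked
frame of $P_s$ is a point $p_s\in\Phi$, so $c_s=c(p_s)\in\Lambda$.

Since the curve was arbitrary, the curve selection lemma shows that a
neighbourhood of $(c_0,1)$ in $\Sigma'$ projects into $\Lambda$. The projection of
$\Sigma'$ to $\cM_\C$ is therefore a constructible set of dimension at most
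$\dim\Lambda$, and it contains $\Lambda$.
\end{proof}

We shall use the following theorem of P.~Bonnet \cite[Thm.~1.4]{Bo}, which extends
a result of X.~G\'omez-Mont. Given a Lie algebra of algebraic vector fields on an
irreducible complex affine variety, there is a rational map such that the closure
of its fibre through a very general point is the Zariski closure of the orbit of
that point.

\begin{proof}[Proof of Theorem $\ref{thm:alg}$]
Call a subvariety of $\cM_\C$ invariant if it is a union of leaves. Its
irreducible components are then invariant as well. We prove the assertion for the
leaves in an irreducible invariant subvariety $W$ meeting $\cG$, by induction on
$\dim W$.

The conditions $c\in\cG$ and $t(c)\neq0$ define a non-empty Zariski open subset of
$W$. By Proposition~\ref{prop:orbits} and Bonnet's theorem, the foliation spanned
by $\xi_Y,A_0,A_+$ is given, on a smaller Zariski open set, by an algebraic
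submersion. The same holds for the foliation by $\SO(3,\C)$-orbits. Near a general
point, we complete each of these two submersions to a system of coordinates by
rational functions. Each foliation is then spanned by coordinate vector fields
whose flows are algebraic functions.

The brackets of $\xi_Y$ and $\h$ span the tangent spaces of the leaves, because
$v_2$ generates the $\h$-module $V\otimes\C$. By the orbit theorem \cite{Su}, a
finite composition of our flows, viewed as a function of the times, maps into the
leaf through the given point and covers an open part of it. This map is algebraic.
So the leaf through a general point of $W$ is algebraic.

Apply Bonnet's theorem again. It gives a Zariski open set
$\emptyset\neq W^\circ\subset W$ and an algebraic submersion on $W^\circ$ whose
fibres have the same tangent spaces as the leaves. The closure of a leaf meeting
$W^\circ$ is a component of the closure of a fibre, so its degree is bounded. The
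leaves missing $W^\circ$ form a proper invariant subvariety. Indeed, their union
is the zero set of all iterated derivatives of the equations of
$W\setminus W^\circ$. The induction hypothesis applies to its components.
\end{proof}

\begin{NB}\label{rem:pure}
The theorem also holds for the leaves on which $t\equiv0$, that is, for torsion of
pure type $\so(3)_\ir$. A linear coordinate on $S\otimes\C$ of weight $w$ has
$A_0$-eigenvalue $m\leq w+2$. So $2w-m>0$, except for $t$, $t'$ and one linear
combination of $X_1t$ and $X_2t'$. These three coordinates vanish on the leaves in
question. The field $\xi_{v_2}$ raises $w$ and preserves $2w-m$. It is therefore
locally nilpotent on the invariant subvariety formed by these leaves. Its flow is
polynomial, and this replaces Proposition~\ref{prop:orbits} in the proof above.
\end{NB}

\section{Topological consequences}

\begin{thm}[Finiteness]\label{thm:finite}
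Consider closed $5$-manifolds with a nearly integrable $\SO(3)_\ir$ structure that
is general or has torsion of pure type $\so(3)_\ir$.
\begin{enumerate}
\item There is a finite list of closed manifolds such that the bundle $P$ of any
such structure fibres over one of them. The components of the fibres are quotients
of Lie groups by discrete subgroups. If the structure has no non-zero local
infinitesimal automorphism, the fibration is a finite covering.
\item Up to diffeomorphism, only finitely many of these $5$-manifolds are simply
connected.
\end{enumerate}
\end{thm}
\begin{proof}
The map $c$ is a submersion from $P$ to a real leaf $\cL\subset\cM$. As $P$ is
compact, it is a surjective fibre bundle. Let $d=\dim\cL$, and let $W$ be the
complex Zariski closure of $\cL$. By Lemma~\ref{lem:general},
Theorem~\ref{thm:alg} and Remark~\ref{rem:pure}, $W$ has dimension $d$, and its
degree is at most a universal constant $\delta$.

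Let $W'\subset W$ be the set where $\h$ and the $\xi_v$ span a space of dimension
$d$. The singular locus of $W$ is invariant and has dimension less than $d$, so it
misses $W'$. Hence the real points of $W'$ form a $d$-manifold whose tangent
spaces are spanned by our real vector fields, and $\cL$ is one of its components.
A variety of degree at most $\delta$ is the zero set of polynomials of degree at
most $\delta$. So all the sets $W'(\R)$ belong to one semialgebraic family. By
Hardt's triviality theorem \cite{Ha}, such a family contains only finitely many
homeomorphism types. This gives the finite list.

Fix $c\in\cL$, and let $\mathfrak k\subset\h\oplus V$ consist of the elements whose
vector fields on $S$ vanish at $c$. The corresponding fields on $P$ frame the
fibre over $c$. By \eqref{eq:str}, their structure functions are constant on this
fibre. Each of its components is compact, hence the quotient of a simply connected
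Lie group by a discrete subgroup. If $\mathfrak k\neq0$, a curve in the fibre
yields a non-trivial family of local automorphisms by
Theorem~\ref{thm:moduli}. This proves (1).

Now let $M$ be simply connected. Then $\pi_1(P)$ is finite. The fibres of $c$ have
finitely many components, so $\pi_1(\cL)$ is finite and $\pi_2(\cL)$ is finitely
generated. Since $\pi_2$ of a Lie group vanishes, the two fibrations of $P$ give
exact sequences
\[
0\longrightarrow\pi_2(P)\longrightarrow\pi_2(\cL),\qquad
0\longrightarrow\pi_2(P)\longrightarrow\pi_2(M)\longrightarrow\Z_2 .
\]
Thus the rank of $H_2(M;\Z)=\pi_2(M)$ and the order of its torsion subgroup are
bounded by universal constants. By Barden's theorem \cite{Ba}, a closed simply
connected $5$-manifold is determined up to diffeomorphism by $H_2(M;\Z)$ and the
homomorphism $w_2:H_2(M;\Z)\to\Z_2$. This proves (2).
\end{proof}

\begin{exa}
The manifolds $(2l+1)\#(S^2\times S^3)$ are parallelizable \cite{ABF}, so they have
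topological $\SO(3)_\ir$ structures. For all sufficiently large $l$, they have no
general nearly integrable structure, and none with torsion of pure type
$\so(3)_\ir$.
\end{exa}

\section{General structures on $\SU(3)/\SO(3)$}\noindent
It remains to see that closed simply connected examples of general structures
exist. We deform the symmetric space along a torus action, in the spirit of the
twist construction of A.~Swann \cite{Sw}. Let $K_1,K_2$ be the commuting Killing
fields on $M=\SU(3)/\SO(3)$ generated by $i\,\mathrm{diag}(2,-1,-1)$ and
$i\,\mathrm{diag}(-1,2,-1)$. Put $\psi_1=K_2^\flat$, $\psi_2=K_1^\flat$ and
\[
J_\varepsilon\ :=\ \mathrm{Id}+\varepsilon\,(\psi_1\otimes K_1+\psi_2\otimes K_2)
\ \in\ \mathrm{End}(TM).
\]
Let $P$ be the symmetric $\SO(3)_\ir$ structure, and let
$P_\varepsilon=\{J_\varepsilon\circ p : p\in P\}$.

\begin{thm}[Properties of $P_\varepsilon$]
For small $\varepsilon\neq0$, the structure $P_\varepsilon$ is nearly integrable
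and general. Its characteristic connection has holonomy $\SO(3)_\ir$.
\end{thm}
\begin{proof}
A structure is nearly integrable if and only if the functions $f_2=\tr(v^2)$ and
$f_3=\tr(v^3)$ on $T^*M$ Poisson commute. For $P_\varepsilon$, these functions are
$f_k(\alpha+\varepsilon\sum\mu_i\psi_i)$, where $\mu_i=\alpha(K_i)$ and $f_k$
refers to $P$. The $\mu_i$ commute with all torus invariant functions, so we may
treat them as constants when computing the bracket. The bracket is then a multiple
of $\sum\mu_i\,d\psi_i(v,(v^2)_0)$. On our symmetric space, the differential of a
Killing $1$-form lies in $\varrho(\h)$. Since $v$ and $(v^2)_0$ commute, the
bracket vanishes. The curvature spans $\h$ for $\varepsilon=0$, hence also for
small $\varepsilon$. This proves the claim about the holonomy.

Lift $K_1,K_2$ to $P$ and identify $P_\varepsilon$ with $P$. The fields
$X'_v=X_v+\varepsilon\sum\psi_i(v)K_i$ are the standard horizontal fields of a
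connection on $P_\varepsilon$, and
\[
[X'_1,X'_0]\ \equiv\ \varepsilon\sum d\psi_i(v_1,v_0)\,K_i\mod\h .
\]
The $v_{-2}$-component of this bracket does not depend on the choice of connection.
So \eqref{eq:br} gives
\[
t\ =\ -\varepsilon\sum d\psi_i(v_1,v_0)\,\langle K_i,v_2\rangle+O(\varepsilon^2).
\]
Represent complex frames by $g\in\SL(3,\C)$, and consider the regular nilpotent
matrix $n=gA_+g^{-1}$. The commutator $[v_1,v_0]$ is a non-zero multiple of $A_+$.
Both $v_2$ and $[v_1,A_+]$ are non-zero multiples of $A_+^2$, and $[v_1,v_2]=0$.
Therefore, up to non-zero constants, $t/\varepsilon$ and $X_1t/\varepsilon$
converge for $\varepsilon\to0$ to
\[
a(n)\ =\ n_{11}(n^2)_{22}+n_{22}(n^2)_{11}\qquad\text{and}\qquad
b(n)\ =\ (n^2)_{11}(n^2)_{22}.
\]

Write $n^2=uw^t$. In the regular nilpotent orbit, $\{b=0\}$ is the union of the
four hypersurfaces $u_1=0$, $u_2=0$, $w_1=0$ and $w_2=0$. They are preimages of
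Schubert divisors in the flag manifold, and they are irreducible. Transposition
and the exchange of the indices $1,2$ permute them transitively and preserve $a$.
The matrix
\[
n\ =\ \begin{bmatrix}1&-1&1\\ 1&0&0\\ 0&1&-1\end{bmatrix},\qquad
n^2\ =\ \begin{bmatrix}0&0&0\\ 1&-1&1\\ 1&-1&1\end{bmatrix},\qquad n^3\ =\ 0,
\]
satisfies $u_1=0$ and $a(n)=-1$. So $\{a=b=0\}$ has codimension at least two. The
corresponding subset of $\SL(3,\C)/B$ has dimension at most four. Hence it misses
the fibres over a non-empty Zariski open subset of $\SL(3,\C)/\SO(3,\C)$. This
subset contains a point $m$ of the real form $M$. For small $\varepsilon\neq0$,
the functions $t$ and $X_1t$ have no common zero on the compact fibre $\CP^1$ over
$m$. By Lemma~\ref{lem:general}, $P_\varepsilon$ is general.
\end{proof}

\begin{thebibliography}{BER}
\bibitem[ABF]{ABF} I.~Agricola, J.~Becker-Bender, Th.~Friedrich, \emph{On the
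topology and the geometry of $\SO(3)$-manifolds}, Ann. Global Anal. Geom. 40
(2011), 67--84; arXiv:1010.0260.
\bibitem[BER]{BER} M.\,S.~Baouendi, P.~Ebenfelt, L.\,P.~Rothschild,
\emph{Algebraicity of holomorphic mappings between real algebraic sets in $\C^n$},
Acta Math. 177 (1996), 225--273.
\bibitem[Ba]{Ba} D.~Barden, \emph{Simply connected five-manifolds}, Ann. of Math.
82 (1965), 365--385.
\bibitem[BN]{BN} M.~Bobie\'nski, P.~Nurowski, \emph{Irreducible $\SO(3)$ geometry
in dimension five}, J. reine angew. Math. 605 (2007), 51--93.
\bibitem[Bo]{Bo} Ph.~Bonnet, \emph{Minimal invariant varieties and first integrals
for algebraic foliations}, Bull. Braz. Math. Soc. 37 (2006); arXiv:math/0602274.
\bibitem[Br]{Br} R.\,L.~Bryant, \emph{Notes on exterior differential systems},
arXiv:1405.3116.
\bibitem[Ca]{Ca} \'E.~Cartan, \emph{Les syst\`emes de Pfaff \`a cinq variables et
les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ecole
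Norm. Sup. 27 (1910), 109--192.
\bibitem[CF]{CF} S.\,G.~Chiossi, A.~Fino, \emph{Nearly integrable $\SO(3)$
structures on $5$-dimensional Lie groups}, J. Lie Theory 17 (2007), 539--562.
\bibitem[FS]{FS} R.\,L.~Fernandes, I.~Struchiner, \emph{The classifying Lie
algebroid of a geometric structure I}, Trans. Amer. Math. Soc. 366 (2014),
2419--2462.
\bibitem[Fr]{Fr} Th.~Friedrich, \emph{On types of non-integrable geometries},
Rend. Circ. Mat. Palermo Suppl. 71 (2003), 99--113.
\bibitem[GN]{GN} M.~Godli\'nski, P.~Nurowski, \emph{$\mathrm{GL}(2,\R)$ geometry of
ODE's}, J. Geom. Phys. 60 (2010), 991--1027.
\bibitem[Ha]{Ha} R.~Hardt, \emph{Semi-algebraic local-triviality in semi-algebraic
mappings}, Amer. J. Math. 102 (1980), 291--302.
\bibitem[HL]{HL} J.-M.~Hwang, Q.~Li, \emph{Unbendable rational curves of Goursat
type and Cartan type}, J. Math. Pures Appl. 155 (2021).
\bibitem[HM]{HM} J.-M.~Hwang, N.~Mok, \emph{Cartan--Fubini type extension of
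holomorphic maps for Fano manifolds of Picard number $1$}, J. Math. Pures Appl. 80
(2001), 563--575.
\bibitem[Ko]{Ko} P.~Konstantis, \emph{A note on the topology of irreducible
$\SO(3)$-manifolds}, arXiv:1508.06150.
\bibitem[Na]{Na} T.~Nagano, \emph{Linear differential systems with singularities
and an application to transitive Lie algebras}, J. Math. Soc. Japan 18 (1966),
398--404.
\bibitem[Su]{Su} H.\,J.~Sussmann, \emph{Orbits of families of vector fields and
integrability of distributions}, Trans. Amer. Math. Soc. 180 (1973), 171--188.
\bibitem[Sw]{Sw} A.~Swann, \emph{Twisting Hermitian and hypercomplex geometries},
Duke Math. J. 155 (2010), 403--431.
\bibitem[Ze]{Ze} I.~Zelenko, \emph{On variational approach to differential
invariants of rank two distributions}, Differential Geom. Appl. 24 (2006),
235--259.
\end{thebibliography}
\end{document}
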